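\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\scA}{\mathscr{A}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Potential wells for DNLS by amplitude]{An elementary approach to potential wells for the derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper concerns the mass critical equation
\[
i\del_t u+\del_x^2u+i|u|^2\del_xu+b|u|^4u=0,\quad (t,x)\in\R\times\R,\quad b>-3/16 .
\]
M.~Hayashi classified the potential wells generated by its solitons, using concentration compactness on the Nehari manifold. We prove the whole classification by one-variable calculus. The main observation is that, below the action of a soliton, the sign of the Nehari functional only records whether the amplitude of a function is smaller or larger than that of the soliton. This follows by completing a square, for bright and algebraic solitons alike. The classification is then read off from one quadratic polynomial, which is nonnegative at an explicit point.
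\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
Our subject is the equation
\begin{equation}\label{eq:u}
i\del_t u+\del_x^2u+i|u|^2\del_xu+b|u|^4u=0,\quad (t,x)\in\R\times\R,
\end{equation}
which for $b=0$ is a form of the derivative nonlinear Schr\"odinger equation (DNLS). We assume throughout that
\[
\gamma:=1+\tfrac{16}{3}b>0,\quad\text{that is,}\quad b>-\tfrac{3}{16}.
\]
As in \cite{H21}, we work with the unknown
\begin{equation}\label{eq:gauge}
v(t,x)=u(t,x)\exp\Big(\frac i4\int_{-\infty}^x|u(t,y)|^2\,dy\Big).
\end{equation}
It solves
\begin{equation}\label{eq:v}
i\del_tv+\del_x^2v+\frac i2|v|^2\del_xv-\frac i2v^2\del_x\overline v+\frac{3\gamma}{16}|v|^4v=0
\end{equation}
and conserves
\begin{align*}
\tag{Energy} E(v)&:=\frac12\|\del_xv\|_{L^2}^2-\frac{\gamma}{32}\|v\|_{L^6}^6,\\
\tag{Mass} M(v)&:=\|v\|_{L^2}^2,\\
\tag{Momentum} P(v)&:=(i\del_xv,v)+\frac14\|v\|_{L^4}^4.
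\end{align*}
Here $(f,g):=\re\int_\R f\overline g\,dx$. These functionals are written with calligraphic letters in \cite{H21}.

\subsection{Solitons and potential wells}
Call $(\omega,c)$ \emph{admissible} if $\omega>0$ and $-2\sqrt\omega<c\le2\sqrt\omega$. For such a pair, \eqref{eq:v} has the soliton $e^{i\omega t}\varphi_{\omega,c}(x-ct)$, where $\varphi_{\omega,c}=e^{icx/2}\Phi_{\omega,c}$ and $\Phi_{\omega,c}>0$ is given, with $a:=\omega-c^2/4$, by
\begin{equation}\label{eq:Phi}
\Phi_{\omega,c}(x)^2=
\begin{cases}
\dfrac{8a}{\sqrt{c^2+4\gamma a}\,\cosh(2\sqrt a\,x)-c}&\text{if }a>0\quad\text{(bright)},\\[12pt]
\dfrac{4c}{c^2x^2+\gamma}&\text{if }a=0\quad\text{(algebraic)}.
\end{cases}
\end{equation}
The action, the Nehari functional and the depth of the well are
\[
S_{\omega,c}:=E+\frac\omega2M+\frac c2P,\quad
K_{\omega,c}(\varphi):=\frac{d}{d\lambda}S_{\omega,c}(\lambda\varphi)\Big|_{\lambda=1},\quad
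d(\omega,c):=S_{\omega,c}(\varphi_{\omega,c}).
\]
The sets to be classified are
\begin{align*}
\scA_{\omega,c}&:=\{\varphi\in H^1(\R):S_{\omega,c}(\varphi)<d(\omega,c)\},\\
\scA^+_{\omega,c}&:=\{\varphi\in\scA_{\omega,c}:K_{\omega,c}(\varphi)\ge0\},\\
\scA^-_{\omega,c}&:=\{\varphi\in\scA_{\omega,c}:K_{\omega,c}(\varphi)<0\},
\end{align*}
together with their unions over all scales,
\[
\scA_s:=\bigcup_{\mu>0}\scA_{\mu^2,2s\mu},\qquad
\scA^\pm_s:=\bigcup_{\mu>0}\scA^\pm_{\mu^2,2s\mu},\qquad s\in(-1,1].
\]

For $b>0$, Ohta \cite{O14} found that $s\mapsto P(\varphi_{1,2s})$ has exactly one zero $s^*$, and that $0<s^*<1$. We reprove this in Section \ref{sec:2}. To treat all $b$ together, put
\begin{equation}\label{eq:Mstar}
\sigma:=\begin{cases}s^*&\text{if }b>0,\\ 1&\text{if }b\le0,\end{cases}
\qquad M^*:=M(\varphi_{1,2\sigma})+P(\varphi_{1,2\sigma}).
\end{equation}
We shall see that the momentum in \eqref{eq:Mstar} vanishes for $b\ge0$, and that $M^*=4\pi\gamma^{-3/2}$ for $b\le0$. Thus $M^*$ is the threshold of \cite[(1.18)]{H21}.

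\subsection{Earlier work}
For DNLS, N.~Hayashi and Ozawa \cite{HO92} obtained global $H^1$-solutions for mass below $2\pi$, and Wu \cite{Wu15} reached $4\pi$ by bringing in the momentum. Fukaya, M.~Hayashi and Inui \cite{FHI17} explained Wu's condition by potential wells, and also covered mass $4\pi$ with negative momentum and rapidly oscillating data. The mass restriction for DNLS was later removed by means of complete integrability \cite{BP22,HKNV}, a structure which is not known to be present when $b\ne0$.

For all $b>-3/16$, M.~Hayashi \cite{H21} identified the threshold $M^*$ and classified the sets $\scA_s^\pm$. His proof rests on the fact that the solitons are exactly the minimizers of the action on the Nehari manifold. Following \cite{CO06,FHI17}, a minimizer is constructed with Lieb's compactness lemma and the Br\'ezis--Lieb lemma. It is then identified through a Lagrange multiplier and a uniqueness theorem for the stationary equation. Algebraic solitons require a larger function space and separate estimates. See \cite{KW18} for a treatment of the algebraic case by profile decomposition, and \cite{FH21,H20} for subsequent results on stability and instability.

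\subsection{Main results}
Our purpose is to give a short proof of the following theorem, which is \cite[Theorem 1.7]{H21}.

\begin{theorem}\label{thm:main}
Let $b>-3/16$. For every admissible $(\omega,c)$, the flow of \eqref{eq:v} preserves both $\scA^+_{\omega,c}$ and $\scA^-_{\omega,c}$. An $H^1$-solution with $v(0)=v_0\in\scA^+_{\omega,c}$ is defined for all $t\in\R$, and
\begin{equation}\label{eq:bound}
\sup_{t\in\R}\|\del_xv(t)\|_{L^2}^2\le 8S_{\omega,c}(v_0)+\frac{c^2}{2}M(v_0).
\end{equation}
In addition, the following hold for all $\varphi\in H^1(\R)$ and $\psi\in H^1(\R)\setminus\{0\}$.
\begin{enumerate}[\rm (i)]
\setlength{\itemsep}{3pt}
\item If $M(\varphi)\ge M^*$, there is no $s\in(-1,1]$ with $\varphi\in\scA_s^+\cap\scA_s^-$.

\item We have $\varphi\in\scA^+_\sigma$ whenever $M(\varphi)<M^*$, and also whenever $M(\varphi)=M^*$ and $P(\varphi)<0$.

\item
\begin{enumerate}[\rm (a)]
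\item $e^{i\mu x}\psi\in\scA_1^+$ for all sufficiently large $\mu>0$.
\item For each sufficiently large $\mu>0$ there is $\eps\in(0,1)$ such that $e^{-i(1-\eps)\mu x}\psi\in\scA^-_{-(1-\eps)}$.
\end{enumerate}

\item If $E(\varphi)<0$, then $\varphi\in\scA_s^-$ for every $s\in(-1,1]$. If also $M(\varphi)\ge M^*$, then $\varphi$ lies in none of the sets $\scA_s^+$.

\item If $E(\varphi)\ge0$ and $M(\varphi)\ge M^*$, then $\varphi\notin\scA_s$ for every $s\in(-1,1]$ with $sP(\varphi)\ge0$. When $P(\varphi)=0$, this applies to all $s\in(-1,1]$.

\item Let $M(\varphi)=M^*$.
\begin{enumerate}[\rm (a)]
\item For $b\ge0$ the following conditions are equivalent:
\begin{itemize}
\item $E(\varphi)\le0$ and $P(\varphi)\le0$;
\item $E(\varphi)=P(\varphi)=0$;
\item $\varphi=e^{i\theta}\varphi_{\omega,2\sigma\sqrt\omega}(\cdot-y)$ for some $\theta,y\in\R$ and $\omega>0$.
\end{itemize}
\item For $b<0$, at least one of $E(\varphi)$ and $P(\varphi)$ is positive.
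\end{enumerate}
\end{enumerate}
\end{theorem}

The simplification comes from a description of the wells in which the Nehari functional does not appear.

\begin{theorem}\label{thm:amp}
For every admissible $(\omega,c)$,
\begin{align*}
\scA^+_{\omega,c}&=\{\varphi\in\scA_{\omega,c}:\|\varphi\|_{L^\infty}<\|\varphi_{\omega,c}\|_{L^\infty}\},\\
\scA^-_{\omega,c}&=\{\varphi\in\scA_{\omega,c}:\|\varphi\|_{L^\infty}>\|\varphi_{\omega,c}\|_{L^\infty}\}.
\end{align*}
\end{theorem}

The reason is that if $\varphi$ has the same amplitude as the soliton, then $S_{\omega,c}(\varphi)-d(\omega,c)$ is the integral of a square; see \eqref{eq:square}. This identity replaces the construction and identification of minimizers, and it makes no distinction between bright and algebraic solitons. Applied to one soliton, it also gives the inequality $2d(1,2s)\le M^*$, so we never differentiate the solitons with respect to their parameters. The only result that we use without proof is local well-posedness, and it enters only in the assertions about the flow.

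Completing a square in a one-dimensional energy is a classical device, associated with Sz.-Nagy \cite{N41}, Bogomol'nyi \cite{B76}, and Modica and Mortola \cite{MM77}. Lemma \ref{lem:square} is an instance of it. Closely related are the mountain pass characterization of one-dimensional ground states by Jeanjean and Tanaka \cite{JT03} (see also \cite{BJT08}), and the passage from there to the Nehari manifold by maximizing along rays, as in \cite{L08}. From \cite{H21} we keep the polynomial \eqref{eq:f}, its use in (i)--(vi), and the computation for oscillating data. What we add is Theorem \ref{thm:amp} and the resulting route to the classification, which to our knowledge have not appeared before.

\begin{remark}
The proof gives \eqref{eq:bound} with $4$ in place of $8$, as well as the pointwise bound $|v(t,x)|<\|\varphi_{\omega,c}\|_{L^\infty}$. We do not address the compactness of minimizing sequences \cite[Proposition 4.7]{H21}. It matters for stability and blow-up profiles, but it is not needed for Theorem \ref{thm:main}.
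\end{remark}

\begin{remark}
The transformation \eqref{eq:gauge} commutes with multiplication by $e^{i\mu x}$. Hence (ii) and (iii-a) give global solutions of \eqref{eq:u}, bounded in $H^1(\R)$, for the data considered in \cite[Theorems 1.4 and 1.6]{H21}.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:2} derives the conserved quantities of the solitons from a first order equation. Section \ref{sec:3} states the local theory. Theorem \ref{thm:amp} is proved in Section \ref{sec:4}, and Theorem \ref{thm:main} in Section \ref{sec:5}.

\section{Solitons and conserved quantities}\label{sec:2}

\subsection{A first order equation}
Put
\[
W(r)=W_{\omega,c}(r):=\omega-\frac{c^2}{4}+\frac c4r-\frac{\gamma}{16}r^2 .
\]
Expanding the derivative of $e^{icx/2}\psi$, we find for $\psi\in H^1(\R)$ that
\begin{align}
2S_{\omega,c}(e^{icx/2}\psi)&=\int_\R\Big(|\psi'|^2+|\psi|^2W(|\psi|^2)\Big)dx,\label{eq:S}\\
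P(e^{icx/2}\psi)&=\int_\R\psi^2\Big(\frac{\psi^2}{4}-\frac c2\Big)dx\quad\text{if $\psi$ is real.}\label{eq:P}
\end{align}
Let $(\omega,c)$ be admissible. Then $W(0)>0$ or $W(0)=0<W'(0)$. So $W$ has exactly one positive zero $R=R(\omega,c)$, this zero is simple, and $W>0$ on $(0,R)$.

Write $\Phi=\Phi_{\omega,c}$. In both cases of \eqref{eq:Phi}, the function $y=\Phi^{-2}$ satisfies $(y')^2=4ay^2+cy-\gamma/4$, which means that $(\Phi')^2=\Phi^2W(\Phi^2)$. Since $\Phi$ is even and decreases strictly to zero on $[0,\infty)$, it follows that
\begin{equation}\label{eq:ode}
\|\Phi\|_{L^\infty}^2=\Phi(0)^2=R,\qquad \Phi'=-\sgn(x)\sqrt{W(\Phi^2)}\,\Phi .
\end{equation}
Substituting $r=\Phi(x)^2$ on each half-line gives
\begin{equation}\label{eq:subst}
\int_\R\Phi^2h(\Phi^2)\,dx=\int_0^R\frac{h(r)}{\sqrt{W(r)}}\,dr\quad\text{for }h\in C([0,R]).
\end{equation}
In particular, by \eqref{eq:S} and \eqref{eq:ode},
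\begin{equation}\label{eq:d}
d(\omega,c)=\int_\R\Phi^2W(\Phi^2)\,dx=\int_0^R\sqrt{W(r)}\,dr>0 .
\end{equation}

\subsection{Mass and momentum of the solitons}
For $s\in(-1,1]$, let $E_s$, $M_s$, $P_s$ be the energy, mass and momentum of $\varphi_{1,2s}$, and let $d_s:=d(1,2s)$ and $R_s:=R(1,2s)$. By \eqref{eq:Phi} we have $\varphi_{\mu^2,2s\mu}(x)=\mu^{1/2}\varphi_{1,2s}(\mu x)$. This function therefore has energy $\mu^2E_s$, mass $M_s$ and momentum $\mu P_s$, and
\begin{equation}\label{eq:scale}
d(\mu^2,2s\mu)=\mu^2d_s,\qquad R(\mu^2,2s\mu)=\mu R_s .
\end{equation}

\begin{lemma}\label{lem:values}
Let $s\in(-1,1]$ and $B:=\sqrt{s^2+\gamma(1-s^2)}$. Then
\begin{gather}
M_s=\frac4{\sqrt\gamma}\arccos\Big(-\frac sB\Big),\qquad
\gamma P_s=4\sqrt{1-s^2}-(\gamma-1)sM_s,\label{eq:MP}\\
2d_s=M_s+sP_s,\qquad 2E_s=-sP_s.\label{eq:dE}
\end{gather}
\end{lemma}

\begin{proof}
Here $W(r)=1-s^2+sr/2-\gamma r^2/16$. By \eqref{eq:P} and \eqref{eq:subst},
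\begin{equation}\label{eq:int}
M_s=\int_0^{R_s}\frac{dr}{\sqrt W},\qquad P_s=\int_0^{R_s}\frac{r/4-s}{\sqrt W}\,dr .
\end{equation}
With $z=\gamma r/4-s$ we have $\gamma W=B^2-z^2$, so
$M_s=\frac4{\sqrt\gamma}\int_{-s}^B(B^2-z^2)^{-1/2}dz$. This is the first formula. The next two follow from \eqref{eq:d} and \eqref{eq:int}:
\begin{align*}
\gamma P_s+(\gamma-1)sM_s&=\int_0^{R_s}\frac{-2W'}{\sqrt W}\,dr=\Big[-4\sqrt W\Big]_0^{R_s}=4\sqrt{1-s^2},\\
2d_s-M_s-sP_s&=\int_0^{R_s}\frac{W+rW'/2}{\sqrt W}\,dr=\Big[r\sqrt W\Big]_0^{R_s}=0 .
\end{align*}
Finally, $2E_s=2d_s-M_s-2sP_s=-sP_s$.
\end{proof}

We can now justify the statements made around \eqref{eq:Mstar}. Suppose that $b>0$, that is, $\gamma>1$. By \eqref{eq:MP}, $P_s>0$ for $s\le0$. On $[0,1]$ the function $M_s$ is positive, continuous and increasing, so $P_s$ decreases strictly and continuously from $P_0>0$ to $P_1<0$. Hence it has a unique zero $s^*$, and $0<s^*<1$. For $b\le0$, \eqref{eq:MP} gives $M_1=4\pi\gamma^{-1/2}$ and $P_1=4\pi(1-\gamma)\gamma^{-3/2}$, so $M^*=4\pi\gamma^{-3/2}$. Altogether,
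\begin{equation}\label{eq:sign}
P_\sigma=0\quad\text{if }b\ge0,\qquad P_\sigma>0\quad\text{if }b<0 .
\end{equation}
In all cases $\sigma>0$ and $\sigma P_\sigma=P_\sigma$, so \eqref{eq:dE} yields
\begin{equation}\label{eq:sigma}
2d_\sigma=M^*,\qquad 2E_\sigma=-P_\sigma .
\end{equation}

\section{Local well-posedness in $H^1(\R)$}\label{sec:3}

We quote the following result; see also \cite{HO94}.

\begin{theorem}[\cite{Oz96}]\label{thm:lwp}
Each $u_0\in H^1(\R)$ determines a unique maximal solution $u\in C(J,H^1(\R))\cap L^4_{\rm loc}(J,W^{1,\infty}(\R))$ of \eqref{eq:u} with $u(0)=u_0$, where $J$ is an open interval. The norm $\|\del_xu(t)\|_{L^2}$ tends to infinity at any finite endpoint of $J$. The quantities
\[
\frac12\|\del_xu\|_{L^2}^2-\frac14(i|u|^2\del_xu,u)-\frac b6\|u\|_{L^6}^6,\qquad \|u\|_{L^2}^2,\qquad (i\del_xu,u)
\]
are constant on $J$.
\end{theorem}

The map \eqref{eq:gauge} is a homeomorphism of $H^1(\R)$, and the $H^1$-solutions of \eqref{eq:v} are the images of these solutions. The pair $(u,\del_xu)$ equals $(v,\del_xv-\frac i4|v|^2v)$ times a common factor of modulus one. Hence the three quantities above are $E(v)$, $M(v)$ and $P(v)$. For the same reason, an $H^1$ bound for $v$ on $J$ gives one for $u$, and so forces $J=\R$.

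\section{Variational characterization by the amplitude}\label{sec:4}

In this section we fix an admissible pair $(\omega,c)$ and omit it from $S$, $K$, $d$, $W$, $R$ and $\Phi$. Recall from \eqref{eq:ode} that $R=\|\varphi_{\omega,c}\|_{L^\infty}^2$.

\begin{lemma}\label{lem:square}
If $\varphi\in H^1(\R)$ and $\|\varphi\|_{L^\infty}^2=R$, then $S(\varphi)\ge d$. In the case of equality,
\begin{equation}\label{eq:flat}
\varphi(x)=e^{i\theta+icx/2}\,\Phi(\dist(x,I))
\end{equation}
for some $\theta\in\R$ and some compact interval $I$, which may be a single point.
\end{lemma}

\begin{proof}
Let $\psi=e^{-icx/2}\varphi$ and $\rho=|\psi|^2$. The function $\rho$ is absolutely continuous and tends to zero at infinity, so $\rho(x_0)=R$ for some $x_0$. As $0\le\rho\le R$, we may define
\[
q(x):=\sgn(x-x_0)\sqrt{W(\rho(x))},\qquad G(r):=\int_0^r\sqrt{W(\tau)}\,d\tau\quad(0\le r\le R).
\]
Then $G\in C^1([0,R])$, and almost everywhere
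\[
|\psi'+q\psi|^2=|\psi'|^2+\rho W(\rho)+\sgn(x-x_0)\,\del_x\big(G(\rho)\big).
\]
By \eqref{eq:d}, the last term has integral $-G(R)=-d$ on each side of $x_0$. Together with \eqref{eq:S} this gives
\begin{equation}\label{eq:square}
S(\varphi)-d=\frac12\int_\R|\psi'+q\psi|^2\,dx\ge0 .
\end{equation}

If equality holds, then $\psi(x)=\psi(x_0)\exp(-\int_{x_0}^xq)$, where $q$ is real and bounded. Hence $\psi=e^{i\theta}\sqrt\rho$ with $\theta$ constant, and $\rho$ is positive and monotone on each side of $x_0$. In particular, $I:=\{\rho=R\}$ is a compact interval. Outside $I$ we have $|\rho'|=2\rho\sqrt{W(\rho)}>0$, and separation of variables yields
\[
\dist(x,I)=T(\rho(x)),\qquad\text{where}\quad T(r):=\int_r^R\frac{d\tau}{2\tau\sqrt{W(\tau)}} .
\]
Likewise \eqref{eq:ode} yields $|x|=T(\Phi(x)^2)$. Since $T$ is injective, $\rho(x)=\Phi(\dist(x,I))^2$.
\end{proof}

The interval in \eqref{eq:flat} cannot be dispensed with. Since $W(R)=0$, a flat piece inserted at the top of the soliton costs no action.

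\begin{proof}[Proof of Theorem \ref{thm:amp}]
Let $S(\varphi)<d$. It suffices to show that $K(\varphi)\ge0$ implies $\|\varphi\|_{L^\infty}^2<R$, and that $K(\varphi)<0$ implies $\|\varphi\|_{L^\infty}^2>R$. This is clear for $\varphi=0$. Otherwise let $g(\lambda):=S(\lambda\varphi)$. By \eqref{eq:S},
\[
\frac{g'(\lambda)}{\lambda}=L+\frac c2\|\varphi\|_{L^4}^4\lambda^2-\frac{3\gamma}{16}\|\varphi\|_{L^6}^6\lambda^4,
\]
where $L=\|\del_x(e^{-icx/2}\varphi)\|_{L^2}^2+(\omega-c^2/4)\|\varphi\|_{L^2}^2>0$. Thus $g'$ has a single zero in $(0,\infty)$, and is positive before it and negative after it. For $\lambda_1:=\sqrt R/\|\varphi\|_{L^\infty}$, Lemma \ref{lem:square} gives
\[
g(\lambda_1)\ge d>g(1).
\]
If $K(\varphi)=g'(1)\ge0$, then $g\le g(1)$ on $(0,1]$, so $\lambda_1>1$. If $K(\varphi)<0$, then $g\le g(1)$ on $[1,\infty)$, so $\lambda_1<1$.
\end{proof}

\section{Classification of the potential wells}\label{sec:5}

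We first express the results of Section \ref{sec:4} along the curves $(\omega,c)=(\mu^2,2s\mu)$. For $\varphi\in H^1(\R)\setminus\{0\}$ and $s\in(-1,1]$, put
\begin{equation}\label{eq:f}
f_s(\mu):=E(\varphi)+sP(\varphi)\mu+\frac{M(\varphi)-2d_s}{2}\mu^2,\qquad
\nu_s:=\frac{\|\varphi\|_{L^\infty}^2}{R_s}>0 .
\end{equation}
By \eqref{eq:scale}, $f_s(\mu)=S_{\mu^2,2s\mu}(\varphi)-d(\mu^2,2s\mu)$ for $\mu>0$, and $\nu_s$ is the value of $\mu$ at which the soliton has the same amplitude as $\varphi$. Lemma \ref{lem:square} therefore says that
\begin{equation}\label{eq:key}
f_s(\nu_s)\ge0,
\end{equation}
and Theorem \ref{thm:amp} says that
\begin{equation}\label{eq:dict}
\begin{aligned}
\varphi\in\scA_s^+&\iff f_s(\mu)<0\ \text{ for some }\mu\in(\nu_s,\infty),\\
\varphi\in\scA_s^-&\iff f_s(\mu)<0\ \text{ for some }\mu\in(0,\nu_s).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:max}
We have $2d_s\le M^*$ for every $s\in(-1,1]$.
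\end{lemma}

\begin{proof}
Take $\varphi=\varphi_{1,2\sigma}$ in \eqref{eq:key} and write $\nu=\nu_s$. Since $2E_\sigma=-P_\sigma$, $P_\sigma\ge0$ and $2s\nu-1\le\nu^2$, we obtain
\[
2d_s\nu^2\le M_\sigma\nu^2+(2s\nu-1)P_\sigma\le(M_\sigma+P_\sigma)\nu^2=M^*\nu^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v$ be a maximal solution with $v_0\in\scA_{\omega,c}$. The action is conserved, so $v(t)\in\scA_{\omega,c}$. By Lemma \ref{lem:square}, the continuous function $t\mapsto\|v(t)\|_{L^\infty}^2$ never takes the value $R(\omega,c)$. In view of Theorem \ref{thm:amp}, both $\scA^+_{\omega,c}$ and $\scA^-_{\omega,c}$ are invariant.

If $\varphi\in\scA^+_{\omega,c}$, then $W(|\varphi|^2)\ge0$ by Theorem \ref{thm:amp}, and \eqref{eq:S} gives
\begin{equation}\label{eq:coer}
0\le\|\del_x(e^{-icx/2}\varphi)\|_{L^2}^2\le2S_{\omega,c}(\varphi).
\end{equation}
For $v_0\in\scA^+_{\omega,c}$ we deduce that
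\[
\|\del_xv(t)\|_{L^2}^2\le2\|\del_x(e^{-icx/2}v(t))\|_{L^2}^2+\frac{c^2}2M(v_0)
\le4S_{\omega,c}(v_0)+\frac{c^2}2M(v_0).
\]
So $v$ is global by Section \ref{sec:3}, and \eqref{eq:bound} holds because $S_{\omega,c}(v_0)\ge0$.

We turn to (i)--(vi). The function $\varphi=0$ is relevant only to (ii), and it lies in every $\scA_s^+$. We may thus assume that $\varphi\neq0$.

(i) By Lemma \ref{lem:max}, $f_s$ is convex. If it were negative somewhere on each side of $\nu_s$, it would be negative at $\nu_s$, contrary to \eqref{eq:key}. Now apply \eqref{eq:dict}.

(ii) Since $2d_\sigma=M^*$ and $\sigma>0$, either hypothesis implies that $f_\sigma(\mu)\to-\infty$ as $\mu\to\infty$. So $\varphi\in\scA_\sigma^+$ by \eqref{eq:dict}.

(iii) By \eqref{eq:S},
\[
2S_{\mu^2,2s\mu}(e^{is\mu x}\psi)=\|\psi'\|_{L^2}^2+(1-s^2)\mu^2\|\psi\|_{L^2}^2+\frac{s\mu}2\|\psi\|_{L^4}^4-\frac\gamma{16}\|\psi\|_{L^6}^6 .
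\]
For $s=1$ and large $\mu$, the right side is smaller than $2\mu^2d_1$, and $\|\psi\|_{L^\infty}^2<\mu R_1$. Theorem \ref{thm:amp} then gives (a). For $s=-1$ and large $\mu$, the right side is negative. With such a $\mu$ fixed, it remains negative for $s=-(1-\eps)$ if $\eps>0$ is small. A function of negative action lies in $\scA_{\mu^2,2s\mu}$, but by \eqref{eq:coer} not in $\scA^+_{\mu^2,2s\mu}$. This proves (b).

(iv) We have $f_s(0)=E(\varphi)<0$, so $f_s(\mu)<0$ for small $\mu>0$, and $\varphi\in\scA_s^-$ by \eqref{eq:dict}. The second claim follows from (i).

(v) By the hypotheses and Lemma \ref{lem:max}, all coefficients of $f_s$ are nonnegative. Hence $f_s\ge0$ on $(0,\infty)$, which means that $\varphi\notin\scA_s$.

(vi) Suppose that $M(\varphi)=M^*$, $E(\varphi)\le0$ and $P(\varphi)\le0$, and write $\nu=\nu_\sigma$. By \eqref{eq:key} and \eqref{eq:sigma},
\[
0\le f_\sigma(\nu)=E(\varphi)+\sigma\nu P(\varphi)\le0 .
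\]
Therefore $E(\varphi)=P(\varphi)=0$, and equality holds in Lemma \ref{lem:square} for $(\omega,c)=(\nu^2,2\sigma\nu)$. So $\varphi$ has the form \eqref{eq:flat}. Splitting the integral \eqref{eq:P} into the parts outside and inside $I$, we get
\[
0=P(\varphi)=\nu P_\sigma+\nu^2R_\sigma\Big(\frac{R_\sigma}4-\sigma\Big)|I| .
\]
Here $P_\sigma\ge0$, which by \eqref{eq:int} forces $R_\sigma/4>\sigma$. Both terms are thus nonnegative, and we conclude that $P_\sigma=0$ and $|I|=0$.

For $b<0$ this contradicts \eqref{eq:sign}, and (b) follows. For $b\ge0$, write $I=\{y\}$. Then $\varphi=e^{i(\theta+\sigma\nu y)}\varphi_{\nu^2,2\sigma\nu}(\cdot-y)$, so the first condition in (a) implies the third. The third implies the second, since $E_\sigma=P_\sigma=0$ by \eqref{eq:sign} and \eqref{eq:sigma}. The second trivially implies the first.
\end{proof}

\begin{remark}
For DNLS we have $R_1=8$ and $2d_1=4\pi$, so \eqref{eq:key} with $s=1$ reads
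\[
\big(4\pi-M(\varphi)\big)\|\varphi\|_{L^\infty}^4\le128E(\varphi)+16P(\varphi)\|\varphi\|_{L^\infty}^2,\qquad\varphi\in H^1(\R).
\]
If $M<4\pi$, or if $M=4\pi$ and $P<0$, this bounds $\|v(t)\|_{L^\infty}$ by conserved quantities, and the energy then bounds $\|\del_xv(t)\|_{L^2}$. The mass conditions of \cite{Wu15} and \cite{FHI17} thus both follow from this one inequality.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP22} H. Bahouri, G. Perelman, Global well-posedness for the derivative nonlinear Schr\"odinger equation, Invent. Math. {\bf 229} (2022), 639--688.

\bibitem{B76} E. B. Bogomol'nyi, The stability of classical solutions, Soviet J. Nuclear Phys. {\bf 24} (1976), 449--454.

\bibitem{BJT08} J. Byeon, L. Jeanjean, K. Tanaka, Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity: one and two dimensional cases, Comm. Partial Differential Equations {\bf 33} (2008), 1113--1136.

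\bibitem{CO06} M. Colin, M. Ohta, Stability of solitary waves for derivative nonlinear Schr\"odinger equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 23} (2006), 753--764.

\bibitem{FH21} N. Fukaya, M. Hayashi, Instability of degenerate solitons for nonlinear Schr\"odinger equations with derivative, arXiv:2102.13014.

\bibitem{FHI17} N. Fukaya, M. Hayashi, T. Inui, A sufficient condition for global existence of solutions to a generalized derivative nonlinear Schr\"odinger equation, Anal. PDE {\bf 10} (2017), 1149--1167.

\bibitem{HKNV} B. Harrop-Griffiths, R. Killip, M. Ntekoume, M. Vi\c{s}an, Global well-posedness for the derivative nonlinear Schr\"odinger equation in $L^2(\R)$, arXiv:2204.12548.

\bibitem{H21} M. Hayashi, Potential well theory for the derivative nonlinear Schr\"odinger equation, Anal. PDE {\bf 14} (2021), 909--944. Statements are numbered as in arXiv:2011.08066.

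\bibitem{H20} M. Hayashi, Stability of algebraic solitons for nonlinear Schr\"odinger equations of derivative type: variational approach, arXiv:2011.08029.

\bibitem{HO92} N. Hayashi, T. Ozawa, On the derivative nonlinear Schr\"odinger equation, Phys. D {\bf 55} (1992), 14--36.

\bibitem{HO94} N. Hayashi, T. Ozawa, Finite energy solutions of nonlinear Schr\"odinger equations of derivative type, SIAM J. Math. Anal. {\bf 25} (1994), 1488--1503.

\bibitem{JT03} L. Jeanjean, K. Tanaka, A note on a mountain pass characterization of least energy solutions, Adv. Nonlinear Stud. {\bf 3} (2003), no. 4.

\bibitem{KW18} S. Kwon, Y. Wu, Orbital stability of solitary waves for derivative nonlinear Schr\"odinger equation, J. Anal. Math. {\bf 135} (2018), 473--486; corrected version, arXiv:1603.03745.

\bibitem{L08} S. Le Coz, A note on Berestycki--Cazenave's classical instability result for nonlinear Schr\"odinger equations, Adv. Nonlinear Stud. {\bf 8} (2008), 455--463.

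\bibitem{MM77} L. Modica, S. Mortola, Un esempio di $\Gamma^-$-convergenza, Boll. Un. Mat. Ital. B (5) {\bf 14} (1977), 285--299.

\bibitem{O14} M. Ohta, Instability of solitary waves for nonlinear Schr\"odinger equations of derivative type, SUT J. Math. {\bf 50} (2014), 399--415.

\bibitem{Oz96} T. Ozawa, On the nonlinear Schr\"odinger equations of derivative type, Indiana Univ. Math. J. {\bf 45} (1996), 137--163.

\bibitem{N41} B. Sz.-Nagy, \"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung, Acta Sci. Math. (Szeged) {\bf 10} (1941), 64--74.

\bibitem{Wu15} Y. Wu, Global well-posedness on the derivative nonlinear Schr\"odinger equation, Anal. PDE {\bf 8} (2015), 1101--1112.

\end{thebibliography}

\end{document}
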